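\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\numberwithin{equation}{section}
\title{Global Solutions of the Uehling--Uhlenbeck Equation\\ with a Persistent Kolmogorov--Zakharov Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
We construct global solutions of the isotropic Uehling--Uhlenbeck equation for hard-sphere bosons that have finite mass and energy and satisfy $f(t,x)\sim b(t)x^{-7/6}$ as $x\to0$. Escobedo, Mischler, and Vel\'azquez constructed such solutions for a short time. Spohn asked whether this restriction is real and how the solutions behave for large times. We remove the restriction for every sufficiently dilute datum, whatever its shape, and for small singular perturbations of any bounded global solution, whatever its density.

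These solutions converge to a Bose--Einstein distribution with negative chemical potential. Nevertheless, the singularity never disappears and the flow of mass to zero energy never stops. The coefficient $b(t)$ is asymptotic to a positive multiple of $\exp(-\int_0^t\int_0^\infty xf\dd x\dd s)$.

The proof uses an idea of Wang: the cubic term is expanded around the current singular profile, and its coefficient is absorbed into a change of time. The new difficulty is that this coefficient tends to zero. We carry out the expansion on a shrinking window of energies, and use the fact that the new time variable has a finite range.
\end{abstract}
\tableofcontents

\section{Equation, spaces, and main results}
\subsection{Introduction}

The kinetic equation of Nordheim \cite{No} and of Uehling and Uhlenbeck \cite{UU} describes a weakly interacting Bose gas. For a homogeneous isotropic gas of hard spheres, the occupation number $f(t,x)$ at energy $x>0$ satisfies
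\begin{equation}\label{eq:UU}
\partial_tf=\Q(f):=\iint W\big[(1+f_1)(1+f_2)f_3f_4-(1+f_3)(1+f_4)f_1f_2\big]\dd x_3\dd x_4 .
\end{equation}
Here $x_1=x$, $x_2=x_3+x_4-x_1$, and $f_i=f(t,x_i)$. The kernel is $W=\min_i\sqrt{x_i}/\sqrt{x_1}$ if all $x_i$ are positive, and $W=0$ otherwise. Separating the cubic and quadratic terms gives
\begin{gather*}
\Q(f)=\C(f)+Q^+(f)-\nu[f]f,\qquad Q^+(f)=\iint Wf_3f_4,\qquad \nu[f]=\iint Wf_2,\\
\C(f)=\iint W\big[(f_1+f_2)f_3f_4-(f_3+f_4)f_1f_2\big].
\end{gather*}
The mass, the energy, and the collision frequency at zero energy are
\[
N(f)=\int_0^\infty x^{1/2}f\dd x,\qquad E(f)=\int_0^\infty x^{3/2}f\dd x,\qquad \gamma(f)=\int_0^\infty xf\dd x .
\]
The nonzero bounded equilibria are $f_{\beta,\mu}=(e^{\beta(x-\mu)}-1)^{-1}$, with $\beta>0$ and $\mu<0$.

Bounded solutions of \eqref{eq:UU} are global under a smallness condition \cite{LL}, and in general they may blow up \cite{EVb}. Lu \cite{Lu04,Lu05} developed a global theory of measure-valued solutions, in which a Dirac mass at zero energy takes part in the collisions. For that theory, Cai and Lu \cite{CL} proved strong convergence to equilibrium; see also the recent work of Luo and Liu \cite{LuoLiu} on condensation. Escobedo \cite{Es} constructed local solutions with an $x^{-1}$ singularity for the three-wave model of the interaction with a condensate.

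Our subject is a different class of solutions. The cubic operator $\C$ is the collision operator of the wave kinetic equation, and it annihilates the Kolmogorov--Zakharov spectrum
\[
K(x)=x^{-7/6}.
\]
Escobedo, Mischler, and Vel\'azquez \cite{EMVL,EMVN} constructed solutions of \eqref{eq:UU} with $f(t,x)\sim b(t)K(x)$ at the origin. These solutions lose mass at zero energy at a rate proportional to $b(t)^3$, and the lost particles do not return. The construction is local in time. It assumes a differentiable datum, and the exponent in the remainder estimate is halved, so it cannot simply be repeated.

Spohn \cite[Appendix B]{Sp} raised the question of whether the restriction to a bounded time interval is real. He suggested that $b(t)\to0$, that the transfer of mass could stop once the gas is subcritical, and that $f(t)$ should then converge to an equilibrium. To our knowledge, no global solution of \eqref{eq:UU} in this class was known.

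The closest results concern the purely cubic equation. Collot, Dietert, and Germain \cite{CDG} proved stability of $K$ in the stationary setting. Wang \cite{Wang} proved its global dynamical stability. His solutions have infinite mass and energy, and they stay close to $K$ at every scale. Stability of the nonsingular equilibria of the cubic equation is treated in \cite{EM}.

We answer Spohn's question for dilute data and for small singular perturbations of bounded global solutions. In both cases the solution is global and converges to an equilibrium, as he expected. The transfer of mass, however, does not stop. It decays exponentially at an explicit rate.

The idea that we take from \cite{Wang} is to expand $\C$ around $b(t)K$, with the current value of the coefficient. The linear part is then $b(t)^2L$ for a fixed operator $L$, and the change of time $\dd\tau=b^2\dd t$ removes its coefficient. Every other term contains two factors of the less singular function $f-b(t)K$. A time-dependent coefficient also appears in the local theory of \cite{EMVN}. We use the global form of the method and the linear estimates of \cite{Wang}.

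The main difficulty is that $b(t)\to0$, while the regular part of $f$ stays of order one. Thus $f/b(t)$ is not close to $K$ in any fixed weighted norm. Two observations resolve this. First, near the origin the quadratic terms act as a damping at the rate $\gamma(f)$. Hence $b$ should decay exponentially, and $\int_0^\infty b^2\dd t$ should be finite. Second, during the remaining $\tau$-time the cubic term acts strongly only on energies $x\lesssim b(t)^6$. We therefore use Wang's expansion on a window $x\lesssim b(t)^{12/5}$, which shrinks much more slowly. Outside the window, a barrier and the entropy inequality suffice.

\subsection{Weights and the singular coefficient}

Fix $0<\delta<1/12$, and put $p=\frac76-\delta$ and $q=\frac32-2\delta$. All suprema in $x$ are essential suprema. Write
\[
|u|_k=\sup_{x>0}x^k|u(x)|,\qquad \langle u\rangle_k=\sup_{x\ge1}x^k|u(x)|,\qquad b(u)=\lim_{x\to0}x^{7/6}u(x).
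\]
Let $\K$ be the set of measurable functions $f\ge0$ such that $b(f)$ exists, $b(f)>0$, and
\[
\|f\|:=b(f)+|f-b(f)K|_p+\langle f\rangle_4<\infty .
\]
Then $f\lesssim\|f\|\min(K,x^{-4})$. The nonnegative singular data of \cite{EMVN} belong to $\K$ when $\delta$ is small enough.

\subsection{Solution class and the main results}

\begin{definition}
A function $f\ge0$ on $[0,T)\times(0,\infty)$ is an integral solution of \eqref{eq:UU} if $f(t)=f(0)+\int_0^t\Q(f(s))\dd s$ in $L^\infty(I)$ for every compact $I\subset(0,\infty)$.

It is a \emph{singular solution} if $f(t)\in\K$, the quantity $\|f(t)\|$ is bounded on compact time intervals, and $b(t):=b(f(t))$ is continuous. It is a \emph{bounded global solution} if $T=\infty$, $f\not\equiv0$, and $\sup_{t,x}(1+x)^4f<\infty$.
\end{definition}

We always use the representative that is absolutely continuous in $t$ for almost every $x$. The first result is a local theory in a class that the flow preserves.

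\begin{theorem}[Local theory]\label{thm:local}
For every $f_0\in\K$ there is a unique maximal singular solution with $f(0)=f_0$, defined on an interval $[0,T_*)$. If $T_*<\infty$, then $\|f(t)\|+1/b(t)$ is unbounded. There is an absolute constant $\Gamma>0$ such that
\begin{equation}\label{eq:balance}
E(f(t))=E(f_0),\qquad N(f(t))=N(f_0)-\Gamma\int_0^tb(s)^3\dd s .
\end{equation}
\end{theorem}

The next theorem removes the restriction on the time.

\begin{theorem}[Global existence]\label{thm:global}
We have $T_*=\infty$ in each of the following cases.
\begin{enumerate}
\item[(i)] \emph{Dilute data.} The datum is $f_0=\alpha\Phi$, where $\Phi\in\K$ is arbitrary and $0<\alpha\le\alpha_0(\Phi,\delta)$.
\item[(ii)] \emph{Perturbations of a bounded solution.} Let $\bar f$ be any bounded global solution and let $A\ge1$. The datum $f_0\in\K$, with $b_0=b(f_0)$, satisfies
\begin{equation}\label{eq:data}
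|f_0-\bar f(0)|\le\varepsilon_0\min(K,x^{-4}),\qquad |f_0-b_0K|\le A\,(b_0x^\delta K+x^{-3/4}),
\end{equation}
where $\varepsilon_0=\varepsilon_0(\bar f,A,\delta)>0$.
\end{enumerate}
\end{theorem}

Case (ii) contains $f_0=\bar f(0)+\alpha\Phi$ for every $\Phi\in\K$ and all small $\alpha>0$. The solution $\bar f$ may be any equilibrium $f_{\beta,\mu}$, but it is not required to be dilute or to start near equilibrium.

\begin{theorem}[Behavior for large times]\label{thm:asym}
In both cases of Theorem~\ref{thm:global}, we have $\sup_t\|f(t)\|<\infty$, and there are $\beta>0$, $\mu<0$, and $b_\infty>0$ such that, as $t\to\infty$,
\begin{gather}
\int_0^\infty x^{1/2}(1+x)\,|f(t)-f_{\beta,\mu}|\dd x\longrightarrow0,\label{eq:conv}\\
b(t)=b_\infty\Big(1+O\big(b(t)^{18\delta/5}\big)\Big)\exp\Big(-\int_0^t\gamma(f(s))\dd s\Big).\label{eq:law}
\end{gather}
Moreover, with $\gamma_\infty=\gamma(f_{\beta,\mu})=\beta^{-2}\sum_{n\ge1}n^{-2}e^{n\beta\mu}$,
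\begin{equation}\label{eq:rate}
\frac{\log b(t)}t\longrightarrow-\gamma_\infty,\qquad N(f(t))-N(f_{\beta,\mu})\sim\frac{\Gamma}{3\gamma_\infty}\,b(t)^3 .
\end{equation}
\end{theorem}

\begin{remark}
We do not decide whether $T_*=\infty$ for every datum in $\K$. In particular, data near a bounded solution that blows up are not covered. We also give no rate in \eqref{eq:conv}.
\end{remark}

\subsection{Disclosure, organization, and notation}

\noindent\textbf{Disclosure.} This manuscript was written by an AI system. It contains no numerical computation. The linear estimates quoted in Section~\ref{sec:ext} rest on the analysis of \cite{EMVL,EMVN}, in which one exponent is located numerically.

\medskip\noindent\textbf{Organization.} Section~\ref{sec:ext} collects the quoted results, and Section~\ref{sec:coll} estimates the collision terms. Section~\ref{sec:local} proves Theorem~\ref{thm:local}. Section~\ref{sec:window} contains the central estimate. Section~\ref{sec:conv} treats convergence, and Section~\ref{sec:proof} proves Theorems~\ref{thm:global} and~\ref{thm:asym}. The balance laws and the entropy inequality are justified in the appendix.

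\medskip\noindent\textbf{Notation.} Unless stated otherwise, $C$ and the constants in $\lesssim$ depend only on $\delta$. We fix a smooth function $0\le\chi\le1$ that equals $1$ on $(0,1]$ and $0$ on $[2,\infty)$. We also write $m(u)=\int_0^\infty y^{1/4}|u(y)|\dd y$.

\section{External results: statements and normalizations}\label{sec:ext}

Let $\C(\cdot,\cdot,\cdot)$ be the symmetric trilinear form of $\C$, and let $Lu=3\C(K,K,u)$. By \cite[Lemma 7.6]{CDG}, $\C(K)=0$. Hence $LK=0$, and for every number $a$,
\begin{equation}\label{eq:expand}
\C(aK+r)=a^2Lr+\N(a,r),\qquad \N(a,r):=3a\,\C(K,r,r)+\C(r,r,r).
\end{equation}
The spaces of \cite{Wang} are given by
\[
\|u\|_X=\max(|u|_p,|u|_{7/6+\delta}),\qquad \|u\|_Y=\max(|u|_q,|u|_{3/2+2\delta}),
\]
and $Z=\mathbb R\chi K\oplus\mathbb R(1-\chi)K\oplus X$. Put $u^\vartheta(x)=\vartheta^{7/6}u(\vartheta x)$.

\begin{proposition}[{\cite[Theorem 3.5]{EMVN}, \cite[Lemmas 3.1, 3.4, 4.3, A.1]{Wang}}]\label{prop:ext}
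Integration against the fundamental solution of $\partial_\tau u=Lu$ converges absolutely for data in $Z\cup Y$. It defines operators $S(\tau)$ with the following properties.
\begin{enumerate}
\item[(a)] $S(\tau)K=K$ and $(S(\tau)u)^\vartheta=S(\vartheta^{-1/3}\tau)u^\vartheta$.
\item[(b)] For $0<\tau\le1$,
\begin{align*}
\|S(\tau)u\|_Z&\lesssim\|u\|_Z,& \|S(\tau)u\|_Z&\lesssim\tau^{3\delta-1}\|u\|_Y,\\
|b(S(\tau)u)|&\lesssim\tau^{3\delta}\|u\|_X,& |b(S(\tau)u)|&\lesssim\tau^{6\delta-1}\|u\|_Y.
\end{align*}
\item[(c)] If $u_0\in Z$ and $h\in L^\infty((0,\tau_0);Y)$, then $S(\tau)u_0+\int_0^\tau S(\tau-\tau')h(\tau')\dd\tau'$ is the unique integral solution of $\partial_\tau u=Lu+h$, $u(0)=u_0$, that is bounded in $Z$.
\end{enumerate}
\end{proposition}

The second line of (b) is displayed in the proof of \cite[Lemma 3.1]{Wang}. Our sources $h$ will be bounded in $Y$, and continuous in time when $\delta$ is replaced by $\delta/2$ in the definition of $Y$. We apply (c) with that smaller parameter. Pointwise bounds with parameter $\delta$ then pass under the integral.

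We need a form of (b) with no preferred scale.

\begin{lemma}\label{lem:lin}
Let $\tau>0$, and write $S(\tau)u=cK+r$ with $c=b(S(\tau)u)$. Then
\begin{align*}
|c|&\lesssim\tau^{3\delta}|u|_p,& |r|_p&\lesssim|u|_p&&\text{if $u\in Z$ and $b(u)=0$},\\
|c|&\lesssim\tau^{6\delta-1}|u|_q,& |r|_p&\lesssim\tau^{3\delta-1}|u|_q&&\text{if $u\in Y$}.
\end{align*}
\end{lemma}
\begin{proof}
Suppose first that $u$ vanishes for $x>\vartheta$, and increase $\vartheta$ so that $\vartheta\ge\tau^3$. Then $\|u^\vartheta\|_X=\vartheta^\delta|u|_p$ and $\|u^\vartheta\|_Y=\vartheta^{2\delta-1/3}|u|_q$. Also $|r^\vartheta|_p=\vartheta^\delta|r|_p$, and $|z-b(z)K|_p\lesssim\|z\|_Z$ for $z\in Z$. Apply (b) to $u^\vartheta$ at time $\vartheta^{-1/3}\tau$. All powers of $\vartheta$ cancel. For general $u$, truncate and use dominated convergence in the kernel integral.
\end{proof}

\section{The collision estimates}\label{sec:coll}

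We first write the cubic term as a gain minus a loss. The cancellation behind this formula also appears in \cite[(A.18)]{Sp}. Put
\[
G(u,v,w)=\iint Wu_2v_3w_4,\qquad \Lambda(u,v)(x)=\iint\lambda_x(y,z)u(y)v(z)\dd y\dd z .
\]
Here $\lambda_x$ is symmetric, and for $y<z$,
\[
\sqrt x\,\lambda_x(y,z)=\begin{cases}\sqrt{(x+y-z)_+},&z>x,\\ 2\sqrt y-\sqrt{(y+z-x)_+},&z<x.\end{cases}
\]
In particular,
\begin{equation}\label{eq:lambda}
0\le\lambda_x(y,z)\le2\sqrt{\min(x,y)/x}\;\one_{z<x+y}\qquad(y<z).
\end{equation}

\begin{lemma}[The cubic term]\label{lem:cubic}
If $|f|\lesssim K$, then $\C(f)=G(f,f,f)-f\Lambda(f,f)$.

Let $|u_i|\le U_i$ for $i=1,2,3$, where each $U_i$ is a finite sum of positive multiples of powers $x^{-k}$ with $2/3<k<3/2$. Assume that exponents from two different factors always have sum less than $5/2$. Then
\begin{equation}\label{eq:tri}
|G(u_1,u_2,u_3)|+|u_1\Lambda(u_2,u_3)|\le Cx^2U_1U_2U_3,
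\end{equation}
where $C$ depends only on the exponents. The same bound holds for $\C(u_1,u_2,u_3)$.
\end{lemma}
\begin{proof}
In the three terms that contain $f_1$, integrate in the arguments $y<z$ of the other two factors. The choices $(x_3,x_4)=(y,z)$, $(x_2,x_3)=(y,z)$, and $(x_2,x_3)=(z,y)$ enter with the signs $+,-,-$. The corresponding values of $\sqrt x\,W$ are
\begin{align*}
&\sqrt{\min(x,y)},&&\sqrt{(x+y-z)_+},&&\sqrt{\min(x,y)}&&\text{if }z>x,\\
&\sqrt{(y+z-x)_+},&&\sqrt y,&&\sqrt y&&\text{if }z<x.
\end{align*}
This proves the identity.

By homogeneity, it suffices to show that the integrals in \eqref{eq:tri} converge at $x=1$ for single powers. Denote the exponents, in any order, by $k_1,k_2,k_3$. The integral $\iint_{y<z<2}y^{1/2-k_1}z^{-k_2}$ converges because $k_1<3/2$ and $k_1+k_2<5/2$. By \eqref{eq:lambda}, the rest of $\Lambda$ is bounded by $C\int_1^\infty y^{-k_1-k_2}\dd y<\infty$.

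For $G$ we may assume $x_3<x_4$, so that $x_4\ge\frac12\max(1,x_2,x_3)$. Let $y<z$ be the numbers $x_2,x_3$ in increasing order. The integrand is at most a constant times
\[
\min(1,y)^{1/2}y^{-k_1}z^{-k_2}\max(1,z)^{-k_3}.
\]
The region $z<2$ was treated above. The region $z>2$ gives a finite integral because $k_2+k_3>1$ and $k_1+k_2+k_3>2$.
\end{proof}

The other estimates use moments in place of pointwise bounds.

\begin{lemma}[Moment bounds]\label{lem:moment}
For distinct $i,j\in\{2,3,4\}$,
\begin{gather}
\iint W|u_iv_j|\le\frac{m(u)m(v)}{\sqrt x},\qquad |\Lambda(u,v)|\le\frac{2m(u)m(v)}{\sqrt x},\label{eq:m}\\
\iint_{x_3<x_4}W|u_2v_3w_4|\le\frac{m(u)m(v)}{\sqrt x}\sup_{z\ge x/2}|w(z)|.\label{eq:msup}
\end{gather}
For $f\ge0$,
\begin{equation}\label{eq:nu}
\max\big(\gamma(f),N(f)\sqrt x\big)\le\nu[f](x)\le\gamma(f)+N(f)\sqrt x .
\end{equation}
If $0\le h\le4M(\ell^{5/12}K+x^{-3/4})$, $N(h)\le n$, and $M\ell^{3/4}\le n$, then
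\begin{equation}\label{eq:interp}
m(h)\lesssim M^{1/3}n^{2/3}.
\end{equation}
\end{lemma}
\begin{proof}
Any two of $x_2,x_3,x_4$ can serve as integration variables, and $W\le(x_ix_j)^{1/4}/\sqrt x$. Together with \eqref{eq:lambda}, this gives \eqref{eq:m}. It also gives \eqref{eq:msup}, because $x_4\ge x/2$ there.

Integrating $W$ in $x_3$ at fixed $x_2=y$ gives $y+x/3$ if $y\ge x$, and $\sqrt{xy}+y^{3/2}/(3\sqrt x)$ if $y\le x$. Both expressions lie between $\max(y,\sqrt{xy})$ and $y+\sqrt{xy}$. This proves \eqref{eq:nu}.

For \eqref{eq:interp}, split the integral at $R=(n/M)^{4/3}\ge\ell$. The two parts are at most $56MR^{1/2}$ and $nR^{-1/4}$.
\end{proof}

At high energies we separate the leading loss term, as in Carleman's pointwise estimates \cite{Ca}. Put
\[
P(f)=\Q(f)+N(f)\sqrt x\,f .
\]

\begin{lemma}[High energies]\label{lem:tail}
Let $0\le f,\tilde f\le R\min(K,x^{-4})$, and put $d=f-\tilde f$. For $x\ge2$,
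\begin{align}
x^4|P(f)|&\le\Big(\tfrac23N(f)\sqrt x+C\big(E(f)+\gamma(f)+m(f)^2\big)\Big)\langle f\rangle_4,\label{eq:P1}\\
x^{7/2}|P(f)-P(\tilde f)|&\le\tfrac45N(f)\sqrt x\,\langle d\rangle_{7/2}+C_R\big(\langle d\rangle_{7/2}+m(d)\big).\label{eq:P2}
\end{align}
\end{lemma}
\begin{proof}
Let $k\in\{7/2,4\}$. If $x_3=y<x_4$, then $W\le\sqrt{y/x}$ and $x_4\ge\max(x-y,x/2)$. Since $\max(x-y,x/2)^{1-k}\le x^{1-k}(1+Cy/x)$,
\begin{equation}\label{eq:carleman}
2\iint_{x_3<x_4}W|u_3v_4|\le\frac2{k-1}\big(N(|u|)\sqrt x+CE(|u|)\big)\langle v\rangle_k\,x^{-k}.
\end{equation}
We have
\[
P(f)=G(f,f,f)-f\Lambda(f,f)+Q^+(f)-(\nu[f]-N(f)\sqrt x)f .
\]
Thus \eqref{eq:P1} follows from \eqref{eq:m}--\eqref{eq:nu} and \eqref{eq:carleman} with $k=4$.

For \eqref{eq:P2}, replace one factor at a time. In $Q^+$, write $f_3f_4-\tilde f_3\tilde f_4=f_3d_4+d_3\tilde f_4$. Apply \eqref{eq:carleman} with $k=7/2$ to the first term and with $k=4$ to the second. The remaining terms are bounded by \eqref{eq:m}--\eqref{eq:nu}. Finally, $N(|d|)$, $\gamma(|d|)$, and $E(|d|)$ are at most $C(\langle d\rangle_{7/2}+m(d))$.
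\end{proof}

\section{The local problem in the time variable \texorpdfstring{$\tau$}{tau}}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The identities \eqref{eq:balance} are proved in Lemma~\ref{lem:balance}. For the rest we use $\tau=\int_0^tb^2$ as the independent variable. The equation becomes $\partial_\tau f=b(f)^{-2}\Q(f)$.

\paragraph{Step 1: the fixed point problem.}
Fix $R,\underline b>0$. Consider pairs $(s,g)$ of functions of $\tau\in[0,\tau_0]$, where $s$ is defined for $x>0$ and $g$ for $x>1$, such that
\[
\|s\|_Z\le R,\qquad b(s)\ge\underline b,\qquad\langle g\rangle_4\le R .
\]
We require $s$ to be continuous in the space $Z$ with parameter $\delta/2$, and $g$ to be continuous for $\langle\cdot\rangle_{7/2}$. These pairs form a complete metric space for the distance
\[
\mathsf d=\sup_\tau\max\big(\|s_1-s_2\|_Z,\langle g_1-g_2\rangle_{7/2}\big).
\]
Put $b=b(s)$ and $f=(s\one_{x\le1}+g\one_{x>1})_+$. Define $(\tilde s,\tilde g)$ by
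\begin{align}
\partial_\tau\tilde s&=L\tilde s+\one_{x\le1}\big(b^{-2}\Q(f)-Ls\big),&\tilde s(0)&=f_0\one_{x\le1},\label{eq:inner}\\
\partial_\tau\tilde g&=-b^{-2}N(f)\sqrt x\,\tilde g+b^{-2}P(f),&\tilde g(0)&=f_0\one_{x>1}.\label{eq:outer}
\end{align}
In this proof, $C'$ may depend on $R$, $\underline b$, and $\|f_0\|$.

\paragraph{Step 2: the estimate for \eqref{eq:inner}.}
There is $x_0=x_0(R,\underline b)>0$ such that $f=s>0$ on $(0,x_0)$. Put $r=f-bK$. Then $|r|_p\le C'$ and $|f-s|_{3/4}\le C'$. By \eqref{eq:expand},
\[
b^{-2}\Q(f)-Ls=L(f-s)+b^{-2}\big(\N(b,r)+Q^+(f)-\nu[f]f\big).
\]
By Lemmas~\ref{lem:cubic} and~\ref{lem:moment}, the four terms on the right are bounded on $(0,1]$ by $C'$ times $x^{-13/12}$, $x^{-q}$, $x^{-1/2}$, and $x^{-7/6}$. Hence the source in \eqref{eq:inner} has $Y$ norm at most $C'$.

The differences of $b$, of $r$ in $|\cdot|_p$, and of $f-s$ in $|\cdot|_{3/4}$ are at most $C'\mathsf d$. By multilinearity, the source is therefore Lipschitz in $Y$. Proposition~\ref{prop:ext} gives
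\[
\|\tilde s\|_Z\le C\|f_0\|+C'\tau_0^{3\delta},\qquad\|\tilde s_1-\tilde s_2\|_Z\le C'\tau_0^{3\delta}\mathsf d .
\]
Applying Lemma~\ref{lem:lin} between two times, and using $S(\tau)K=K$, we also obtain
\[
|b(\tilde s(\tau))-b(\tilde s(\tau'))|\le C'|\tau-\tau'|^{3\delta}.
\]
Together with $|\partial_\tau\tilde s|\le C'x^{-3/2}$ and the bound in $Z$, this gives the required continuity of $\tilde s$.

\paragraph{Step 3: the estimate for \eqref{eq:outer}.}
Put $c=b^{-2}N(f)\ge0$. Then
\[
\int_0^\tau c(\tau')\sqrt x\,\exp\Big(-\sqrt x\int_{\tau'}^\tau c\Big)\dd\tau'\le1 .
\]
On $[1,2]$, the term $P(f)$ is bounded and Lipschitz by Lemmas~\ref{lem:cubic} and~\ref{lem:moment}. For $x\ge2$, use Lemma~\ref{lem:tail}. We find
\[
\langle\tilde g\rangle_4\le\|f_0\|+\tfrac23R+C'\tau_0,\qquad\langle\tilde g_1-\tilde g_2\rangle_{7/2}\le(\tfrac45+C'\tau_0)\,\mathsf d .
\]
For the second bound, use the integrating factor of the first pair. The additional sources $(c_1-c_2)\sqrt x\,\tilde g_2$ and $(b_1^{-2}-b_2^{-2})P(f_2)$ are at most $C'\mathsf d\,x^{-7/2}$. Also $|\partial_\tau\tilde g|\le C'x^{-7/2}$, so $\tilde g$ is continuous.

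\paragraph{Step 4: existence.}
Take $R$ to be a large multiple of $\|f_0\|$, take $\underline b=b(f_0)/2$, and then take $\tau_0$ small. The map is a contraction. At its fixed point, $\partial_\tau s=b^{-2}\Q(f)$ for $x\le1$.

Wherever $s\one_{x\le1}+g\one_{x>1}$ is negative, $f$ vanishes, so that $\Q(f)=G(f,f,f)+Q^+(f)\ge0$. By \eqref{eq:inner} and \eqref{eq:outer}, this function is nondecreasing in time at such points. It therefore stays nonnegative and equals $f$.

Returning to $t=\int b^{-2}\dd\tau$ gives a singular solution. Its existence time is bounded below in terms of $\|f_0\|+1/b(f_0)$. This proves the continuation criterion.

\paragraph{Step 5: uniqueness.}
Given a singular solution, pass to its time variable $\tau$. Put $g=f$ for $x>1$ and $s=f$ for $x\le1$. Extend $s$ to $x>1$ by solving $\partial_\tau s=Ls$ there, with zero initial value. By \eqref{eq:tri}, this is a linear equation with a bounded operator and a bounded source for the norm $\langle\cdot\rangle_{7/6+\delta}$. Thus $s$ is bounded in $Z$.

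By Proposition~\ref{prop:ext}(c), the pair $(s,g)$ is a fixed point for suitable $R$ and $\underline b$. The Lipschitz estimates show that two such pairs agree for small $\tau$. Their time variables $t(\tau)$ then agree as well. Repeating the argument proves uniqueness.
\end{proof}

\section{The estimate on a shrinking window}\label{sec:window}

Let $f$ be a maximal singular solution. Write $b_0=b(f_0)$, $N_0=N(f_0)$, and $\gamma(t)=\gamma(f(t))$. For a parameter $M>0$, define
\[
B(t)=b_0\exp\Big(-\int_0^t\gamma\Big),\qquad \ell(t)=\Big(\frac{B(t)}M\Big)^{12/5},\qquad\xi=\frac x{\ell(t)},\qquad a(t)=\frac{b(t)}{B(t)},
\]
and put $\ell_0=\ell(0)$. The function $B$ is the expected amplitude. The scale $\ell$ is the point at which $BK$ meets $Mx^{-3/4}$, since
\[
Mx^{-3/4}=BK\xi^{5/12}.
\]
The following proposition controls the singularity by two integral quantities.

\begin{proposition}\label{prop:main}
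There are $c>0$ and $C_1\ge1$, depending only on $\delta$, with the following property. Let $0<T\le T_*$. Suppose that $M,\gamma_1,\varepsilon>0$ and $F\ge0$ satisfy
\begin{gather}
|f_0-b_0K|\le b_0K\max\big((x/\ell_0)^\delta,(x/\ell_0)^{5/12}\big),\tag{H1}\label{H1}\\
\gamma(t)\ge\gamma_1,\qquad N\big((f(t)-F)_+\big)\le\varepsilon\qquad(0\le t<T),\tag{H2}\label{H2}\\
M\ell_0^{3/4}\le\varepsilon\le N_0,\qquad M^{4/3}\varepsilon^{2/3}\le c\gamma_1,\qquad(1+F)^2N_0^{5/3}\le c\gamma_1M^{2/3}.\tag{H3}\label{H3}
\end{gather}
Then, on $[0,T)$, we have $N(f)\ge N_0/2$ and
\begin{equation}\label{eq:good}
f\le2BK+Mx^{-3/4},\qquad|a-1|\le\tfrac14,\qquad|f-bK|\le C_1BK\xi^\delta\quad(\xi\le1).
\end{equation}
With $\eta(t)=M^2\ell(t)^{1/2}/\gamma_1$, we have
\begin{equation}\label{eq:cauchy}
|a(t)-a(t_0)|\lesssim\eta(t_0)^{3\delta},\qquad0\le t_0\le t<T .
\end{equation}
The quantity $\sup_{t<T}\langle f\rangle_4$ is controlled by upper bounds for $M$, $b_0$, $\langle f_0\rangle_4$, $E(f_0)$, $N_0$, and $1/N_0$. Finally, $\sup_{t<T}\|f\|<\infty$, and if $T=T_*$, then $T_*=\infty$.
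\end{proposition}

\begin{proof}
In Steps 1--3 we assume, on an interval $[0,T')\subset[0,T)$, the weaker bounds
\begin{equation}\label{eq:boot}
f\le4BK+4Mx^{-3/4},\qquad|a-1|\le\tfrac12,\qquad|f-bK|\le2C_1BK\xi^\delta\quad(\xi\le1).
\end{equation}
We will deduce \eqref{eq:good} on that interval, including at $t=T'$ when $T'<T$.

\paragraph{Step 1: the remaining time is short.}
By \eqref{H3}, $\eta_0:=\eta(0)\le c$. Since $B'\le-\gamma_1B$ and $B^2=\gamma_1\eta\,\ell^{1/3}$, the function $\tau(t)=\int_0^tb^2$ satisfies
\begin{equation}\label{eq:clock}
\tau(t)-\tau(s)\le\frac{2B(s)^2}{\gamma_1}=2\eta(s)\ell(s)^{1/3}=\bar\tau\Big(\frac{\ell(s)}{\ell_0}\Big)^{5/6},\qquad\bar\tau:=2\eta_0\ell_0^{1/3}.
\end{equation}
Put $u=\tau(t)-\tau(s)$. Then $u\le\bar\tau$ and $\ell(s)\ge\ell_0(u/\bar\tau)^{6/5}$. Also $B^2\dd s\le4\dd\tau$. For $j=1,2$, it follows that
\begin{equation}\label{eq:int}
\int_0^t\big(\tau(t)-\tau(s)\big)^{3j\delta-1}\ell(s)^{-j\delta}B(s)^2\dd s
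\le4\ell_0^{-j\delta}\int_0^{\bar\tau}u^{3j\delta-1}\Big(\frac u{\bar\tau}\Big)^{-6j\delta/5}\dd u\lesssim\eta_0^{3j\delta}.
\end{equation}

By \eqref{eq:balance}, the mass lost is at most $Cb_0^3/\gamma_1=C\eta_0M\ell_0^{3/4}\le CcN_0$. Hence $N(f)\ge N_0/2$ when $c$ is small. From \eqref{eq:interp} and \eqref{H3} we also obtain
\begin{equation}\label{eq:mf}
m(f)\lesssim M^{1/3}N_0^{2/3},\qquad m((f-F)_+)\lesssim M^{1/3}\varepsilon^{2/3},\qquad\ell\le(N_0/M)^{4/3}.
\end{equation}

\paragraph{Step 2: inside the window.}
Put
\[
v=f/B,\qquad r=v-aK,\qquad w=\chi(\xi)(v-K).
\]
Then $\partial_tv=B^2\C(v)+B^{-1}Q^+(f)-(\nu[f]-\gamma)v$. By \eqref{eq:expand},
\begin{equation}\label{eq:w}
\partial_tw=b^2Lw+R_1+R_2,
\end{equation}
where, with $\chi=\chi(\xi)$,
\begin{align*}
R_1&=B^2\Big[\chi\,\N(a,r)+a^2\chi L\big((1-\chi)(v-K)\big)-a^2(1-\chi)Lw\Big],\\
R_2&=\chi\Big[B^{-1}Q^+(f)-(\nu[f]-\gamma)v\Big]+\tfrac{12}5\gamma\,\xi\chi'(\xi)(v-K).
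\end{align*}

By \eqref{eq:boot}, for all $x>0$,
\[
|r|\lesssim C_1K(\xi^\delta+\xi^{5/12}),\qquad|(1-\chi)(v-K)|\lesssim K\xi^{5/12},\qquad|w|\lesssim K .
\]
Apply \eqref{eq:tri} to the three terms of $R_1$. The first two are supported in $\xi\le2$, and the third in $\xi\ge1$. Each is at most $CC_1^3B^2x^{-3/2}\xi^{2\delta}$. For the first term, this uses the two factors of $r$ in $\N$. Therefore
\begin{equation}\label{eq:R1}
|R_1|_q\lesssim C_1^3B^2\ell^{-2\delta}.
\end{equation}
Since $w$ vanishes for large $x$, the norm $|w|_{7/6+2\delta}$ is finite. Thus \eqref{eq:tri} also shows that $R_1\in Y$.

The term $R_2$ is supported in $\xi\le2$, where $v\lesssim K$. By \eqref{eq:m}, \eqref{eq:nu}, \eqref{eq:mf}, and \eqref{H3},
\begin{gather*}
\frac{Q^+(f)}{BK}\lesssim M^{-1/3}N_0^{4/3}\ell^{1/4}\xi^{2/3}\le N_0^{5/3}M^{-2/3}\xi^{2/3}\le\gamma_1\xi^{2/3},\\
0\le\nu[f]-\gamma\le N_0\ell^{1/2}\xi^{1/2}\le N_0^{5/3}M^{-2/3}\xi^{1/2}\le\gamma_1\xi^{1/2}.
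\end{gather*}
Consequently, with a constant independent of $C_1$,
\begin{equation}\label{eq:R2}
|R_2|_p\lesssim\gamma\,\ell^{-\delta}.
\end{equation}
By \eqref{H1}, we also have $b(w(0))=0$ and $|w(0)|_p\le2\ell_0^{-\delta}$.

Now pass to the time $\tau$ in \eqref{eq:w}. Proposition~\ref{prop:ext}(c) gives
\begin{equation}\label{eq:duhamel}
w(t)=S(\tau(t))w(0)+\int_0^tS\big(\tau(t)-\tau(s)\big)(R_1+R_2)(s)\dd s .
\end{equation}
Write $w=(a-1)K+\rho$, so that $\rho=r$ for $\xi\le1$. Apply Lemma~\ref{lem:lin}, using its second line for $R_1$ and its first line for $w(0)$ and $R_2$. Since $\ell(s)\ge\ell(t)$ and $\ell'=-\frac{12}5\gamma\ell$, the bounds \eqref{eq:int}, \eqref{eq:R1}, and \eqref{eq:R2} give
\begin{equation}\label{eq:rho}
|\rho(t)|_p\le C\ell_0^{-\delta}+C\int_0^t\gamma\ell^{-\delta}\dd s+CC_1^3\eta_0^{3\delta}\ell(t)^{-\delta}\le\big(C_0+CC_1^3\eta_0^{3\delta}\big)\ell(t)^{-\delta}.
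\end{equation}
Here $C_0\ge1$ depends only on $\delta$. For the coefficient, use also \eqref{eq:clock} and $\eta'=-\frac65\gamma\eta$:
\begin{equation}\label{eq:a}
|a(t)-1|\lesssim\eta_0^{3\delta}+\int_0^t\eta^{3\delta}\gamma\dd s+C_1^3\eta_0^{6\delta}\lesssim C_1^3\eta_0^{3\delta}.
\end{equation}
Fix $C_1=2C_0$. For small $c$, the last two bounds in \eqref{eq:good} follow.

\paragraph{Step 3: outside the window.}
Define $\kappa\in(0,1)$ by $2C_1\kappa^\delta=1/2$. The last two bounds in \eqref{eq:boot} imply $f\le2BK$ for $\xi\le\kappa$. We claim that
\begin{equation}\label{eq:gain}
G(f,f,f)+Q^+(f)\le\nu[f]\,Mx^{-3/4}\qquad\text{for }\xi\ge\kappa .
\end{equation}
Put $h=(f-F)_+$. Since $f_2f_3f_4-h_2h_3h_4\le F(f_2f_3+f_2f_4+f_3f_4)$, the bound \eqref{eq:m} gives
\[
G(f,f,f)+Q^+(f)\le(1+3F)\,m(f)^2x^{-1/2}+G(h,h,h).
\]
By \eqref{eq:mf} and \eqref{H3}, the first term on the right is at most $C\sqrt{c\gamma_1N_0}\,Mx^{-1/2}$. By \eqref{eq:nu}, $\nu[f]\ge\sqrt{\gamma_1N_0/2}\,x^{1/4}$. So this term is at most $C\sqrt c\,\nu[f]Mx^{-3/4}$.

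For $\xi\ge\kappa$ we have $BK\le\kappa^{-5/12}Mx^{-3/4}$. Hence \eqref{eq:tri} and \eqref{eq:msup} give, respectively,
\[
G(h,h,h)\lesssim M^3x^{-1/4},\qquad G(h,h,h)\lesssim M^{5/3}\varepsilon^{4/3}x^{-5/4}.
\]
The geometric mean of these bounds is $M^{7/3}\varepsilon^{2/3}x^{-3/4}\le c\gamma_1Mx^{-3/4}$. This proves \eqref{eq:gain} for small $c$.

Fix $x$, and let $t_x$ be the first time at which $\xi\ge\kappa$. This inequality persists afterwards, because $\ell$ decreases. Put
\[
y=f-2BK-Mx^{-3/4}.
\]
Then $y(t_x)\le0$. This follows from \eqref{H1} if $t_x=0$, and from the bound for $\xi\le\kappa$ otherwise. For $t\ge t_x$, use $\Lambda(f,f)\ge0$, \eqref{eq:gain}, and \eqref{eq:nu} to obtain
\[
\partial_ty+\nu[f]y\le2BK(\gamma-\nu[f])\le0 .
\]
Thus $y\le0$, which is the first bound in \eqref{eq:good}.

\paragraph{Step 4: closing the argument.}
The weighted norms need not be continuous in time, so we give the details. At $t=0$, the bounds \eqref{eq:good} follow from \eqref{H1}. Suppose that they hold on $[0,T']$, where $T'<T$, and let $t\in[T',T'+t_1]$ with $t_1$ small.

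The bound for $a$ in \eqref{eq:boot} holds by continuity, so \eqref{eq:clock} remains valid. The quantities $\|f\|$ and $1/b$ are bounded near $T'$, and hence so are $|R_1|_q$ and $|R_2|_p$. The part of \eqref{eq:duhamel} with $s>T'$ therefore contributes $O(t_1^{3\delta})$ to $|\rho(t)|_p$. The rest is estimated as in \eqref{eq:rho}. This gives the third bound in \eqref{eq:boot}.

The first bound then follows for $\xi\le\kappa$. For $\xi\ge\kappa$ it follows from its improved form at $T'$, because $x^{3/4}|\partial_tf|$ is bounded there. Thus \eqref{eq:boot} extends beyond $T'$, and \eqref{eq:good} holds on all of $[0,T)$.

For \eqref{eq:cauchy}, start \eqref{eq:duhamel} at time $t_0$. Use $S(\tau)K=K$ and $|\rho(t_0)|_p\lesssim\ell(t_0)^{-\delta}$, and repeat \eqref{eq:a}.

\paragraph{Step 5: high energies and continuation.}
The quantities $E(f)$, $m(f)$, and $\gamma\le\sqrt{N_0E(f_0)}$ are bounded, and $N(f)\ge N_0/2$. For $T'<T$, let $\mathsf Y=\sup_{t\le T'}\langle f\rangle_4$, which is finite. By \eqref{eq:P1}, there is $x_*\ge2$, independent of $T'$, such that
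\[
\partial_tf+N(f)\sqrt x\,f\le\tfrac56N(f)\sqrt x\,\mathsf Yx^{-4}\qquad(x\ge x_*).
\]
Hence $x^4f\le\max(\langle f_0\rangle_4,\frac56\mathsf Y)$ for $x\ge x_*$. On $[1,x_*]$, use \eqref{eq:good}. It follows that
\[
\mathsf Y\le\max\big(\langle f_0\rangle_4,(2b_0+M)x_*^4\big).
\]
Since $B\ell^{-\delta}=M\ell^{5/12-\delta}$ decreases, \eqref{eq:good} now bounds $\|f(t)\|$ uniformly. Finally, $b\ge B/2$ is bounded below on bounded time intervals. Theorem~\ref{thm:local} gives the last assertion.
\end{proof}

\section{Convergence to a Bose--Einstein distribution}\label{sec:conv}

Define the entropy by
\[
\Sigma(f)=\int_0^\infty\sqrt x\,\sigma(f)\dd x,\qquad\sigma(u)=(1+u)\log(1+u)-u\log u\le2\sqrt u .
\]
For an equilibrium $f_e=f_{\beta,\mu}$, we have $\sigma'(f_e)=\beta(x-\mu)$. The relative entropy is
\begin{align*}
H(f|f_e)&=\int_0^\infty\sqrt x\int_{f_e}^f\big(\sigma'(f_e)-\sigma'(u)\big)\dd u\dd x\\
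&=\Sigma(f_e)-\Sigma(f)+\beta\big(E(f)-E(f_e)\big)+\beta|\mu|\big(N(f)-N(f_e)\big).
\end{align*}
By Lemma~\ref{lem:balance}, $H(f(t)|f_e)$ is nonincreasing. The loss of mass has the favorable sign here because $\mu<0$.

The next proof reduces the problem to the classical Boltzmann equation for $f/(1+f)$, a device used by Lu \cite{Lu00,Lu05}.

\begin{lemma}\label{lem:conv}
Let $f$ be a global singular solution or a bounded global solution. Suppose that, for some constant $R$,
\[
f\le R\min(K,x^{-4}),\qquad\inf_tN(f)>0,\qquad f\le o(1)K+Rx^{-3/4}\quad(t\to\infty).
\]
Then there are $\beta>0$ and $\mu<0$ such that $H(f(t)|f_{\beta,\mu})\to0$ and \eqref{eq:conv} holds.
\end{lemma}
\begin{proof}
The entropy is bounded. By \eqref{eq:Hthm}, there are $t_n\to\infty$ such that $g^n=f(t_n)/(1+f(t_n))$ satisfies
\begin{equation}\label{eq:D0}
\int(g^n_1g^n_2-g^n_3g^n_4)^2\dd\varpi\to0,\qquad\dd\varpi=\sqrt{x_1}\,W\dd x_1\dd x_3\dd x_4 .
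\end{equation}
We have $0\le g^n\le\min(1,Rx^{-4})$. Pass to a subsequence with weak-$*$ limit $g$. A fixed part of the mass lies in a compact interval on which $f$ is uniformly bounded, so $g\ne0$. For every $x>0$, weak convergence gives
\[
\nu[g^n]\to\nu[g]>0,\qquad Q^+(g^n)\to Q^+(g).
\]
Moreover, $\nu[g^n]g^n-Q^+(g^n)\to0$ in $L^1_{\rm loc}$. Indeed, apply the Cauchy--Schwarz inequality and \eqref{eq:D0} where $x_2$ is bounded, and use the uniform decay of $g^n$ where $x_2$ is large.

Along a further subsequence, $g^n$ therefore converges almost everywhere to $g=Q^+(g)/\nu[g]$, which is continuous. By Fatou's lemma and continuity, $g(x_1)g(x_2)=g(x_3)g(x_4)$ whenever $x_1+x_2=x_3+x_4$. If $g(x_0)>0$, this identity gives $g>0$ on $(0,2x_0)$. Hence $g>0$ everywhere, and $\log g$ is affine.

The bounds on $g$ give $g=e^{-\beta(x-\mu)}$ with $\beta>0$ and $\mu\le0$. Thus $f(t_n)\to g/(1-g)$ almost everywhere. This limit is at most $Rx^{-3/4}$, which excludes $\mu=0$.

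Dominated convergence gives $H(f(t_n)|f_{\beta,\mu})\to0$. By monotonicity, the same holds as $t\to\infty$. Since $\sigma$ is strictly concave, $f(t)\to f_{\beta,\mu}$ locally in measure. The domination then gives \eqref{eq:conv}.
\end{proof}

\section{Proof of the global theorems}\label{sec:proof}

In both cases, we verify \eqref{H1}--\eqref{H3} with $T=T_*$.

\subsection{Dilute data}

\begin{proof}[Proof of Theorem~\ref{thm:global}(i)]
We first bound $\gamma$ from below by means of the entropy. For $\psi>0$ and $u\ge0$, we have $\sigma(u)\le\psi u-\log(1-e^{-\psi})$. Take
\[
\psi=\log\frac1{k_1\alpha}+k_2\sqrt x,\qquad k_1\alpha\le\tfrac12 .
\]
Then $-\log(1-e^{-\psi})\le2e^{-\psi}$. Since the mass does not increase,
\[
\Sigma(f_0)\le\Sigma(f(t))\le\alpha N(\Phi)\log\frac1{k_1\alpha}+k_2\gamma(t)+8k_1\alpha k_2^{-3}.
\]
On the other hand, $\Sigma(f_0)\ge-\int\sqrt x\,\alpha\Phi\log(\alpha\Phi)\dd x$. Therefore
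\[
k_2\gamma(t)\ge\alpha\Big(N(\Phi)\log k_1-\int\sqrt x\,\Phi\log\Phi\dd x-8k_1k_2^{-3}\Big).
\]
Choose $k_1$ and then $k_2$, depending only on $\Phi$, so that the bracket is at least $1$. Then \eqref{H2} holds on $[0,T_*)$ with $\gamma_1=\alpha/k_2$, $F=0$, and $\varepsilon=N_0$.

Put $M=\alpha M'$. The scale $\ell_0=(b(\Phi)/M')^{12/5}$ does not depend on $\alpha$. Condition \eqref{H1} holds if $\|\Phi\|\le b(\Phi)\ell_0^{-\delta}$. The three conditions in \eqref{H3} become
\[
b(\Phi)\ell_0^{1/3}\le N(\Phi),\qquad\alpha M'^{4/3}N(\Phi)^{2/3}\le c/k_2,\qquad N(\Phi)^{5/3}\le cM'^{2/3}/k_2 .
\]
All of these hold if we choose $M'$ large and then $\alpha$ small. Proposition~\ref{prop:main} gives $T_*=\infty$.
\end{proof}

\subsection{Perturbations of a bounded solution}

\begin{proof}[Proof of Theorem~\ref{thm:global}(ii)]
We compare $f$ with $\bar f$ on a long finite interval, and use the relative entropy afterwards.

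\paragraph{Step 1: the parameters.}
The mass $\bar N$ of $\bar f$ is constant and positive. Since $\bar f$ is bounded, $\inf_t\gamma(\bar f(t))>0$. By Lemma~\ref{lem:conv}, $H(\bar f(t)|f_e)\to0$ for some equilibrium $f_e$ with $\mu<0$. Put $F=2\sup\bar f$, so that $F\ge2f_e$.

For $u\ge2f_e(x)$, we have
\[
\sigma'(f_e)-\sigma'(u)\ge\log\frac{2+2f_e}{1+2f_e}\ge\log\frac{2+F}{1+F}=:c_0>0 .
\]
Hence
\begin{equation}\label{eq:Hmass}
N\big((f-F)_+\big)\le c_0^{-1}H(f|f_e).
\end{equation}
If $H(f|f_e)$ is small enough, then $f\ge f_e/2$ on at least half of $[1,2]$. We can therefore fix $\gamma_1,h_0>0$ such that $\gamma(\bar f(t))\ge2\gamma_1$ for all $t$, and such that $H(f|f_e)\le h_0$ implies $\gamma(f)\ge\gamma_1$.

For small $\varepsilon_0$, we have $\bar N/2\le N_0\le2\bar N$. Choose $M\ge2A$ so that the last condition in \eqref{H3} holds. Then choose $\varepsilon\le\bar N/2$ so that the middle condition holds. Finally, choose $T_1>0$ with
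\[
H(\bar f(T_1)|f_e)<\min(h_0,c_0\varepsilon).
\]
By \eqref{eq:data}, $b_0\le\varepsilon_0$. For small $\varepsilon_0$, we thus have $M\ell_0^{3/4}\le\varepsilon$ and $\ell_0^{-\delta}\ge2A$. Then \eqref{H3} holds, and \eqref{H1} follows from \eqref{eq:data}.

Let $T\le T_*$ be the largest time such that \eqref{H2} holds on $[0,T)$. For small $\varepsilon_0$, both inequalities are strict at $t=0$, so $T>0$. In the next step, $C'$ may depend on all the parameters just chosen, but not on $\varepsilon_0$ or $f_0$.

\paragraph{Step 2: comparison up to time $T_1$.}
On $[0,T)$, Proposition~\ref{prop:main} gives $f\le2b_0K+Mx^{-3/4}$ and $\langle f\rangle_4\le C'$. Put $d=f-\bar f$ and
\[
D(t)=\sup_{s\le t}\ \sup_{x>\ell_0}\max(x^{7/8},x^{7/2})|d(s,x)| .
\]
For $x\le\ell_0$, we have $|d|\le C'b_0K$. Consequently,
\[
|d|\le Dx^{-7/8}+C'b_0K,\qquad m(d)+N(|d|)+\gamma(|d|)+E(|d|)\le C'(D+b_0).
\]

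Let $\ell_0<x\le2$, so that $b_0K\le Mx^{-3/4}$. By \eqref{eq:tri},
\[
|\C(f)-\C(\bar f)|\le C'x^{1/2}(Dx^{-7/8}+b_0K)\le C'(D+b_0)x^{-7/8}.
\]
The difference of the quadratic terms obeys the same final bound, by \eqref{eq:m} and \eqref{eq:nu}. For $x\ge2$, the bound \eqref{eq:P2} gives
\[
\big|\partial_td+N(f)\sqrt x\,d\big|\le\Big(\tfrac45N(f)\sqrt x\,D+C'(D+b_0)\Big)x^{-7/2}.
\]
Integrating in time, we obtain
\[
D(t)\le D(0)+\tfrac45D(t)+C'\int_0^t(D+b_0)\dd s .
\]
For $\ell_0<x\le1$, we have $|d(0)|\le\min(\varepsilon_0K,C'x^{-3/4})$. Together with \eqref{eq:data}, this gives $D(0)\le C'\varepsilon_0^{3/10}$. By Gronwall's inequality,
\begin{equation}\label{eq:close}
D(t)\le C'\varepsilon_0^{3/10}\qquad\text{for }t<T,\ t\le T_1 .
\end{equation}

\paragraph{Step 3: conclusion.}
Since $(f-F)_+\le|d|$, the bound \eqref{eq:close} shows that both inequalities in \eqref{H2} hold with a fixed margin at these times, if $\varepsilon_0$ is small. If $T\le T_1$, continuity in time then forces $T=T_*$. This contradicts the last assertion of Proposition~\ref{prop:main}. Hence $T>T_1$.

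By \eqref{eq:close} and dominated convergence, $H(f(T_1)|f_e)$ tends to $H(\bar f(T_1)|f_e)$ as $\varepsilon_0\to0$. For small $\varepsilon_0$, monotonicity therefore gives
\[
H(f(t)|f_e)\le\min(h_0,c_0\varepsilon)\qquad(T_1\le t<T_*).
\]
By \eqref{eq:Hmass} and the choice of $h_0$, condition \eqref{H2} holds up to $T_*$. Proposition~\ref{prop:main} gives $T_*=\infty$.
\end{proof}

\subsection{The decay law}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Proposition~\ref{prop:main} applies with $T=\infty$. It gives $\sup_t\|f(t)\|<\infty$, and $B(t)\le b_0e^{-\gamma_1t}$. By \eqref{eq:good}, the hypotheses of Lemma~\ref{lem:conv} hold. This proves \eqref{eq:conv}, and in particular $\gamma(t)\to\gamma_\infty$.

The function $\eta$ is a constant multiple of $B^{6/5}$. By \eqref{eq:cauchy}, $a(t)$ therefore has a limit $a_\infty\in[3/4,5/4]$, and $a(t)-a_\infty=O(B(t)^{18\delta/5})$. This is \eqref{eq:law} with $b_\infty=a_\infty b_0$. The first statement in \eqref{eq:rate} follows.

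For the second, use \eqref{eq:balance} and $\int_t^\infty\gamma B^3\dd s=B(t)^3/3$:
\[
N(f(t))-N(f_{\beta,\mu})=\Gamma\int_t^\infty a^3B^3\dd s\sim\frac{\Gamma a_\infty^3B(t)^3}{3\gamma_\infty}\sim\frac{\Gamma b(t)^3}{3\gamma_\infty}.\qedhere
\]
\end{proof}

\appendix
\section{Justification of the balance laws}

The mass flux was computed for continuous functions in \cite[Proposition 1]{Sp}. We give a proof for our solution class. The measure $\varpi$ is defined in \eqref{eq:D0}.

\begin{lemma}\label{lem:balance}
Let $f$ be a singular solution or a bounded global solution, with $b=0$ in the latter case. Then \eqref{eq:balance} holds. Moreover, with $g=f/(1+f)$ and $t_0\le t$,
\begin{equation}\label{eq:Hthm}
\Sigma(f(t))\ge\Sigma(f(t_0))+\frac14\int_{t_0}^t\!\int(g_1g_2-g_3g_4)^2\dd\varpi\dd s .
\end{equation}
\end{lemma}
\begin{proof}
Put $U=f_3f_4(1+f_1)(1+f_2)$ and $V=f_1f_2(1+f_3)(1+f_4)$. The quartic terms cancel in $U-V$. By Section~\ref{sec:coll}, the contribution of each remaining monomial to $\Q(f)$ is $O(x^{-3/2})$ at zero and $O(x^{-7/2})$ at infinity. If $|\varphi|\lesssim x$, we may therefore use the symmetries of $\varpi$. With $\Delta\varphi=\varphi_3+\varphi_4-\varphi_1-\varphi_2$, we obtain
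\begin{equation}\label{eq:weak}
\int\sqrt x\,\varphi\,\Q(f)\dd x=-\frac14\int(U-V)\Delta\varphi\dd\varpi=\int f_1f_2\big(f_3+\tfrac12\big)\Delta\varphi\dd\varpi .
\end{equation}
For bounded $f$, the contributions are $O(x^{-1/2})$ at zero, and \eqref{eq:weak} holds whenever $|\varphi|\lesssim x+|\log x|$. The choice $\varphi=x$ proves conservation of energy.

\paragraph{The mass.}
Take $\varphi(x)=\varphi_*(x/\vartheta)$ with $\varphi_*=\min(x,1)$, and let $\vartheta\to0$. The quadratic part of \eqref{eq:weak} tends to zero, since $\int f_1f_2\dd\varpi<\infty$. By scaling, the cubic part equals
\[
\int f^\vartheta_1f^\vartheta_2f^\vartheta_3\,\Delta\varphi_*\dd\varpi ,
\]
where $f^\vartheta\to bK$ and $f^\vartheta$ is dominated by a multiple of $K$.

If $\Delta\varphi_*\ne0$, then one energy is less than $1$ and another exceeds $1$. By symmetry, we may then assume $x_1>1/2$, and we have
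\[
\sqrt{x_1}\,W\le\min(1,x_2)^{1/4}\min(1,x_3)^{1/4}.
\]
Hence $K_1K_2K_3|\Delta\varphi_*|$ is integrable. The cubic part tends to $-\Gamma b^3$, where $\Gamma=-\int K_1K_2K_3\Delta\varphi_*\dd\varpi$. The convergence is dominated on compact time intervals, which proves the mass identity.

To see that $\Gamma>0$, we use the symmetrization behind the monotonicity formula of \cite{EVb}. Order $x_1,x_2,x_3$ as $y_1<y_2<y_3$. The sum of $\sqrt{x_1}\,W\Delta\varphi$ over the six orderings is
\begin{multline*}
2\sqrt{y_1}\,\big[\varphi(y_3+y_2-y_1)+\varphi(y_3-y_2+y_1)-2\varphi(y_3)\big]\\
+2\sqrt{(y_1+y_2-y_3)_+}\,\big[\varphi(y_3)+\varphi(y_1+y_2-y_3)-\varphi(y_1)-\varphi(y_2)\big].
\end{multline*}
For the concave function $\varphi_*$, this is nonpositive, and it is negative on a set of positive measure.

\paragraph{The entropy.}
Let $e(x)=xe^{-x}$ and $0<\theta<1$. Replace $\sigma(f)$ by
\[
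\sigma_\theta(x,f)=\int_0^f\log\frac{1+u}{u+\theta e(x)}\dd u,
\]
which increases to $\sigma(f)$ as $\theta\to0$. Its derivative $\varphi=\log\frac{1+f}{f+\theta e}$ is admissible in \eqref{eq:weak}. For a singular solution, this uses $f\ge bK/2$ near zero. Hence
\[
\frac{\mathrm d}{\mathrm dt}\int\sqrt x\,\sigma_\theta\dd x=\frac14\int(U-V)\log\frac{U_\theta}{V_\theta}\dd\varpi .
\]
Here $U_\theta$ and $V_\theta$ are obtained from $U$ and $V$ by replacing each factor $f_i$ with $f_i+\theta e_i$, while keeping the factors $1+f_i$.

Suppose that the integrand is negative, say with $U>V$ and $U_\theta<V_\theta$. Its absolute value is at most
\[
U\,\frac{V_\theta-U_\theta}{U_\theta}\le V_\theta-V\le\theta\big[e_1(f_2+e_2)+e_2(f_1+e_1)\big](1+f_3)(1+f_4).
\]
By Lemmas~\ref{lem:cubic} and~\ref{lem:moment}, the integral of the last expression is $O(\theta)$, locally uniformly in time. The other case is symmetric. Integrate in time and apply Fatou's lemma to the positive part. Finally, since $g\le1$,
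\[
\tfrac14(U-V)\log\frac UV\ge(\sqrt U-\sqrt V)^2\ge\big(\sqrt{g_3g_4}-\sqrt{g_1g_2}\big)^2\ge\tfrac14(g_1g_2-g_3g_4)^2 .
\]
This proves \eqref{eq:Hthm}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CL} S. Cai and X. Lu, The spatially homogeneous Boltzmann equation for Bose--Einstein particles: rate of strong convergence to equilibrium, \emph{J. Stat. Phys.} 175 (2019).
\bibitem{Ca} T. Carleman, Sur la th\'eorie de l'\'equation int\'egrodiff\'erentielle de Boltzmann, \emph{Acta Math.} 60 (1933).
\bibitem{CDG} C. Collot, H. Dietert, and P. Germain, Stability and cascades for the Kolmogorov--Zakharov spectrum of wave turbulence, \emph{Arch. Ration. Mech. Anal.} 248 (2024).
\bibitem{Es} M. Escobedo, Local classical solutions of a kinetic equation for three waves interactions in presence of a Dirac measure at the origin, arXiv:2505.00267.
\bibitem{EM} M. Escobedo and A. Menegaki, Global well-posedness near Rayleigh--Jeans equilibria for the cubic NLS wave kinetic equation, arXiv:2608.19483.
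\bibitem{EMVL} M. Escobedo, S. Mischler, and J. J. L. Vel\'azquez, On the fundamental solution of a linearized Uehling--Uhlenbeck equation, \emph{Arch. Ration. Mech. Anal.} 186 (2007).
\bibitem{EMVN} M. Escobedo, S. Mischler, and J. J. L. Vel\'azquez, Singular solutions for the Uehling--Uhlenbeck equation, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 138 (2008).
\bibitem{EVb} M. Escobedo and J. J. L. Vel\'azquez, Finite time blow-up and condensation for the bosonic Nordheim equation, \emph{Invent. Math.} 200 (2015).
\bibitem{LL} W. Li and X. Lu, Global existence of solutions of the Boltzmann equation for Bose--Einstein particles with anisotropic initial data, \emph{J. Funct. Anal.} 276 (2019).
\bibitem{Lu00} X. Lu, A modified Boltzmann equation for Bose--Einstein particles: isotropic solutions and long-time behavior, \emph{J. Stat. Phys.} 98 (2000).
\bibitem{Lu04} X. Lu, On isotropic distributional solutions to the Boltzmann equation for Bose--Einstein particles, \emph{J. Stat. Phys.} 116 (2004).
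\bibitem{Lu05} X. Lu, The Boltzmann equation for Bose--Einstein particles: velocity concentration and convergence to equilibrium, \emph{J. Stat. Phys.} 119 (2005).
\bibitem{LuoLiu} S. Luo and J.-G. Liu, Bose--Einstein condensation without an initial low-energy concentration assumption, arXiv:2609.01436.
\bibitem{No} L. W. Nordheim, On the kinetic method in the new statistics and its application in the electron theory of conductivity, \emph{Proc. Roy. Soc. London Ser. A} 119 (1928).
\bibitem{Sp} H. Spohn, Kinetics of the Bose--Einstein condensation, \emph{Physica D} 239 (2010); arXiv:0809.4551.
\bibitem{UU} E. A. Uehling and G. E. Uhlenbeck, Transport phenomena in Einstein--Bose and Fermi--Dirac gases I, \emph{Phys. Rev.} 43 (1933).
\bibitem{Wang} J. Wang, Global stability of the Kolmogorov--Zakharov spectrum for the wave kinetic equation, arXiv:2610.34359.
\end{thebibliography}
\end{document}
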